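\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Bir{\mathrm{Bir}_{4,4}}
\def\FD{\mathcal{D}_{4,4}}
\def\FJ{\mathcal{J}_{4,4}}
\def\FR{\mathcal{R}_{4,4}}
\def\FC{\mathcal{C}_{4,4}}
\def\OO{\mathcal{O}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\mm{\mathfrak{m}}
\def\HH{\mathrm{H}}
\def\hh{\mathrm{h}}

\begin{document}
\title[Components of the space of quarto-quartic maps]{A short proof of the theorem of D\'eserti and Han on quarto-quartic birational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

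\begin{abstract}
D\'eserti and Han proved that the birational maps of $\PP_3(\CC)$ of bidegree
$(4,4)$ form a variety with at least four irreducible components, and they
identified three of these. We derive their theorem from two elementary bounds on
the degree of the base scheme. We also recover their maps attached to trigonal
curves of genus $5$ from the inversion $x\mapsto 1/x$ of a cubic algebra.

\bigskip
\noindent\emph{$2020$ Mathematics Subject Classification. --- $14E05$, $14E07$.}
\end{abstract}
\maketitle

\section{Introduction}

Fix two three-dimensional complex projective spaces $\PP_3$ and $\PP'_3$. A
birational map $\phi\colon\PP_3\dashrightarrow\PP'_3$ has bidegree $(4,4)$ when
$\phi$ and $\phi^{-1}$ are each given by four quartic forms with no common factor.
Such maps form a quasi-projective variety $\Bir$ in the projective space of
quadruples of quartics.

D\'eserti and Han \cite{DH} study four families in $\Bir$. The de Jonqui\`eres
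family $\FJ$ and the ruled family $\FR$ are classical. The determinantal family
$\FD$ consists of systems of quartics with a double line, and $\FC$ of systems of
quartics with a double conic. We recall each definition below. The family $\FD$ is
related to curves as follows.

\begin{theoalph}[\cite{DH}]\label{thm:deter}
Let $\Gamma$ be a trigonal curve of genus $5$, embedded in $\PP_3$ by a general
line bundle $L$ of degree $8$. It has a unique $5$-secant line $\Delta$, and
\begin{itemize}
\item the quartics through $\Gamma$ which are singular along $\Delta$ define a map
in $\FD$;
\item the inverse map is the one attached in the same way to
$(\Gamma,\omega_\Gamma^{2}\otimes L^{-1})$.
\end{itemize}
\end{theoalph}

The main theorem of \cite{DH} involves a classical invariant.

\begin{definition}[{\cite[Chapter IX]{Hudson}}]
The \textbf{\textit{genus}} $g(\phi)$ is the geometric genus of
$H\cap\phi^{-1}(H')$, for general planes $H\subset\PP_3$ and $H'\subset\PP'_3$.
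\end{definition}

\begin{theoalph}[\cite{DH}]\label{thm:main}
The closures of $\FR$, $\FD$ and $\FJ$ are three irreducible components of $\Bir$,
and $\FC$ lies in a fourth one. The dimensions and genera are
\[
\begin{array}{c|cccc}
 & \FR & \FC & \FD & \FJ\\ \hline
\text{dimension} & 37 & 37 & 46 & 54\\
\text{genus of a general element} & 0 & 1 & 2 & 3
\end{array}
\]
\end{theoalph}

The only earlier proof that we know is the original one. It uses liaison and
Castelnuovo's bound for $\FJ$, and Brian\c{c}on's classification of ideals of
colength at most $6$ for $\FR$. For $\FD$ it uses liaison on a blow-up of $\PP_3$
and the first part of Theorem~\ref{thm:deter}, which is obtained by placing
$\Gamma$ on a cubic surface and resolving its ideal. (Determinantal Cremona maps
were studied further in \cite{BC}, from the point of view of projective degrees.)

Our proof of Theorem~\ref{thm:main} needs none of these tools. Let $b(\phi)$ be the
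degree of the base scheme of $\phi\in\Bir$. Restriction to a plane gives
\[
b(\phi)\geq 9+g(\phi).
\]
Unless $\phi$ sends general lines to plane curves, restriction to a line gives
\[
b(\phi)\leq 11,
\]
and equality forces $\phi$ to be determinantal. So a map of genus $3$ sends lines to
plane curves, which leads to $\FJ$, and a map of genus $2$ which does not do so is
determinantal, which leads to $\FD$. For $\FR$ the first inequality produces a
triple line, and a count of parameters concludes. Theorem~\ref{thm:deter} is not
used; we give it a separate short proof in \S\ref{sec:trigonal}. The first
inequality also yields a fifth component, as was expected in \cite{DH}
(Remark~\ref{rem:fifth}).

We take from \cite{DH} the constructions of the four families, including the
threefold $X$ and the matrix $G$ of \S\ref{sec:constr} and the quadric of
\S\ref{sec:C}. We also keep two of its ideas: the semi-continuity of $b$, and the
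recognition of $\FJ$ by the planarity of the preimage of a line. The first
inequality is the bound that the Hoskin--Deligne colength formula would give, and
the second is the usual multiplicity test for Cohen--Macaulay rings
\cite[\S 4.7]{BH}; we prove both directly. The link between quadratic Cremona maps
and inversion in algebras of rank $3$, used in \S\ref{sec:trigonal}, is the subject
of the work of Pirio and Russo \cite{PR}.

\tableofcontents

\section{Definitions and two inequalities}

Put $R=\CC[z_0,\dots,z_3]$, and let $\phi=(\phi_0:\dots:\phi_3)$ be a birational
map given by quartics with no common factor. We write $V_\phi$ for the vector space
spanned by the $\phi_i$, $I_\phi\subset R$ for the ideal they generate, and $F_\phi$
for the \textbf{\textit{base scheme}} which it defines. The maps with a given
$V_\phi$ depend on $\dim\mathrm{PGL}_4=15$ parameters. Let $b(\phi)$ be the length
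of $F_\phi\cap H$ for a general plane $H$.

For general $H$ and $H'$ the plane quartic $C=H\cap\phi^{-1}(H')$ is integral by
Bertini's theorem. It is mapped birationally onto $\phi(H)\cap H'$, a curve of
degree $\deg\phi^{-1}$. In particular $g(\phi)=g(\phi^{-1})$. Call
\textbf{\textit{type}} of $\phi$ the list $(m_i)$ of the multiplicities of the base
points of $V_\phi|_H$, infinitely near ones included. Blowing up these points gives
Noether's formulas
\begin{equation}\label{eq:noether}
\deg\phi^{-1}=16-\sum m_i^2,\qquad g(\phi)=3-\sum\binom{m_i}{2}.
\end{equation}

We use the Hilbert--Burch theorem \cite[Th.~20.15]{Eis}, over a polynomial ring, in
the following form. If the signed maximal minors of a homogeneous $4\times3$ matrix
have positive degree and no common factor, then the columns are a basis of the
syzygies of these minors, and the quotient by the minors is Cohen--Macaulay.
Conversely, if four forms with no common factor have a free module of syzygies, they
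are, up to a constant, the signed maximal minors of a homogeneous basis of it.

\subsection{Semi-continuity}

\begin{lem}\label{lem:sc}
On $\Bir$ the function $b$ is upper semi-continuous and the function $g$ is lower
semi-continuous.
\end{lem}

\begin{proof}
The length of $F_\phi\cap H$, possibly infinite, is upper semi-continuous in
$(\phi,H)$, and $b(\phi)$ is its minimum over $H$. The geometric genus is lower
semi-continuous in a flat family of integral projective curves
(\cite[\S 2]{DiazHarris}, \cite{Nobile}), and $g(\phi)$ is its maximum over those
curves $H\cap\phi^{-1}(H')$ which are integral.
\end{proof}

\subsection{Restriction to a plane and to a line}

\begin{lem}\label{lem:plane}
Every $\phi\in\Bir$ satisfies $b(\phi)\geq 9+g(\phi)$.
\end{lem}

\begin{proof}
Let $\nu\colon\widetilde C\to C$ be the normalization, and let
$\mathcal I\subset\OO_C$ be the ideal of $F_\phi\cap H$. The space $V_\phi$ cuts on
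$\widetilde C$ a linear series of degree $16$ whose moving part has degree $4$. So
the ideal $\mathcal I\OO_{\widetilde C}$ of its fixed part has colength $12$. It
contains $\mathcal I$, whose colength in $\nu_*\OO_{\widetilde C}$ is
$b(\phi)+(3-g(\phi))$.
\end{proof}

Say that $\phi$ is \textbf{\textit{twisted}} if the restrictions of the $\phi_i$ to
some line are linearly independent. This is an open condition on $\phi$. It means
that the image of a general line lies in no plane.

\begin{lem}\label{lem:line}
If $\phi\in\Bir$ is twisted, then $b(\phi)\leq11$. If moreover $b(\phi)=11$, the
syzygies of the $\phi_i$ form a free module with a basis of degrees $1,1,2$.
\end{lem}

\begin{proof}
Choose coordinates in which $z_2=z_3=0$ is a general line; it misses $F_\phi$. Put
$A=R/I_\phi$. Then $\overline A=A/(z_2,z_3)A$ is the quotient of $\CC[z_0,z_1]$ by
four independent quartics with no common factor. As there are two variables, the
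syzygies of these quartics form a free module. The three degrees of a basis are
positive and, by Hilbert--Burch, add up to $4$. So they are $1,1,2$, and
$\overline A$ has Hilbert function $1,2,3,4,1,0$.

By Nakayama's lemma the $\CC[z_2,z_3]$-module $A$ is generated by $11$ elements. Its
rank is $b(\phi)$, because $\dim A_n=b(\phi)n+O(1)$. Hence $b(\phi)\leq 11$, and in
case of equality this module is free. Then $(z_2,z_3)$ is a regular sequence on $A$,
so the minimal free resolution of $A$ over $R$ reduces to that of $\overline A$ over
$\CC[z_0,z_1]$.
\end{proof}

\section{The two classical families}

\subsection{The de Jonqui\`eres family $\FJ$}

\begin{definition}\label{def:J}
The family $\FJ$ consists of the maps which, in suitable coordinates on $\PP_3$ and
$\PP'_3$, read $(z_0S:z_1S:z_2S:T)$, where
\[
S=z_3S_2+S_3,\qquad T=z_3T_3+T_4
\]
are coprime, $S_i,T_i\in\CC[z_0,z_1,z_2]$ are forms of degree $i$, and
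$S_3T_3\neq S_2T_4$.
\end{definition}

The inverse has the same shape, with $T_3-z_3S_2$ and $z_3S_3-T_4$ in place of $S$
and $T$. Thus $\FJ\subset\Bir$.

\begin{pro}\label{pro:J}
The family $\FJ$ is irreducible of dimension $54$, and its general element has genus
$3$. Every $\phi\in\Bir$ of genus $3$ belongs to $\FJ$, and the closure of $\FJ$ is
an irreducible component of $\Bir$.
\end{pro}

\begin{proof}
Put $W=\langle z_0,z_1,z_2\rangle$. The space $V_\phi=SW\oplus\CC T$ determines $S$
up to a scalar, and hence $W$: two subspaces $SW$ and $S'W'$ of $V_\phi$ share a
pencil, whose greatest common divisor is both $S$ and $S'$. There are $3$ parameters
for $W$, then $6+10-1=15$ for $S$, and $10+15-3-1=21$ for $T$ modulo $SW$. So $\FJ$
is irreducible of dimension $3+15+21+15=54$. By Bertini's theorem a general $T$ is
singular only at $(0:0:0:1)$, so a general element has genus $3$.

Now let $\phi\in\Bir$ have genus $3$. Then $b(\phi^{-1})\geq12$ by
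Lemma~\ref{lem:plane}, so $\phi^{-1}$ is not twisted by Lemma~\ref{lem:line}: it
sends a general line to a plane quartic. Let $Y=\phi^{-1}(H')$ be a general member
of $V_\phi$, with equation $T$. It has a smooth plane section, so it is normal. The
space $V_\phi$ cuts a net on $Y$. The general member of its moving part is the image
under $\phi^{-1}$ of a general line of $H'$. Being a plane quartic, it is a full
plane section of $Y$. The fixed part is therefore a divisor of $|\OO_Y(3)|$.

The maps $R_k\to\HH^0(\OO_Y(k))$ are onto. So the fixed part is cut by a cubic $S$,
and the moving part by a net of linear forms, say $\langle z_0,z_1,z_2\rangle$. In
suitable coordinates on $\PP'_3$ we get $\phi=(z_0:z_1:z_2:T/S)$, with $S$ and $T$
coprime. Since $\phi$ is birational, $T/S$ has degree one as a rational function of
$z_3$. This says that $\phi\in\FJ$.

Thus $\FJ$ contains the non-empty set $\{g=3\}$, which is open by
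Lemma~\ref{lem:sc}.
\end{proof}

\subsection{The ruled family $\FR$}

\begin{definition}
Take a line $\delta$, three general lines $\Delta_1,\Delta_2,\Delta_3$ meeting
$\delta$, and three general points $p_1,p_2,p_3$. The family $\FR$ consists of the
maps defined by the quartics which are triple along $\delta$ and contain the
$\Delta_i$ and the $p_i$.
\end{definition}

The blow-up of $\PP_3$ along $\delta$ is the bundle
$\PP(E)=\mathrm{Proj}(\mathrm{Sym}\,E)$ over $\PP_1$, where $E=\OO(1)\oplus\OO^2$.
Its fibres are the planes through $\delta$. The quartics triple along $\delta$ form
the space $\HH^0(E(3))$, and $\deg E(3)=10$.

\begin{lem}\label{lem:bundle}
Let $V\subset\HH^0(E(3))$ have dimension $4$, and let $E_V\subset E(3)$ be the
subsheaf that it generates. The base scheme of $V$ in $\PP(E)$ is $\PP(E(3)/E_V)$.
The map defined by $V$ is birational if and only if $E(3)/E_V$ has length $9$, and
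in this case $V=\HH^0(E_V)$.
\end{lem}

\begin{proof}
The ideal of $\PP(E(3)/E_V)$ in $\PP(E(3))=\PP(E)$ is generated by $E_V$, hence by
$V$. The map factors as $\PP(E)\dashrightarrow\PP(E_V)\to\PP(V)$. It is not dominant
unless $E_V$ has rank $3$. In rank $3$ the first arrow is birational and the second
has degree $\deg E_V=10-\mathrm{length}(E(3)/E_V)$. Finally, a globally generated
bundle of rank $3$ and degree $1$ on $\PP_1$ has $\hh^0=4$.
\end{proof}

\begin{pro}\label{pro:R1}
The family $\FR$ lies in $\Bir$ and is irreducible of dimension $37$. Its elements
have type $(3,1,1,1)$, with four distinct points of $H$ as base points, and satisfy
$g=0$ and $b=9$.
\end{pro}

\begin{proof}
The $\Delta_i$ and the $p_i$ lie in six distinct fibres. So the sections vanishing
on them form a subsheaf $E'\subset E(3)$ of colength $6+3=9$, and our system is
$V=\HH^0(E')$. These nine conditions are already independent on the
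$10$-dimensional space $\HH^0(E(2))$. Indeed, this space surjects onto the sum of
three fibres of $E(2)$ since $\HH^1(E(-1))=0$, which settles the $\Delta_i$, and the
$p_i$ are general. Hence $\HH^1(E'(-1))=0$. So $E'$ is globally generated of degree
$1$, $\dim V=4$ and $E'=E_V$.

By Lemma~\ref{lem:bundle} the map $\phi$ defined by $V$ is birational, and its base
scheme in $\PP(E)$ is the reduced union of the $\Delta_i$ and the $p_i$. This gives
the type, and \eqref{eq:noether} gives $\phi\in\Bir$ and $g(\phi)=0$. The base locus
determines $\delta$, the $\Delta_i$ and the $p_i$ up to order, so
$\dim\FR=4+9+9+15=37$.

Let $\mm$ be the maximal ideal of the general plane $H$ at $q=H\cap\delta$. If a
quartic triple along $\delta$ restricts to an element of $\mm^4$, it is a cone with
vertex $q$. If it also belongs to $V$, it contains the three planes
$\langle q,\Delta_i\rangle$, and its remaining linear factor vanishes at the
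non-coplanar points $q,p_1,p_2,p_3$; so it is zero. Hence $V\to\mm^3/\mm^4$ is
bijective, $V$ generates $\mm^3$, and $b(\phi)=6+3=9$.
\end{proof}

\begin{pro}\label{pro:R2}
The closure of $\FR$ is an irreducible component of $\Bir$.
\end{pro}

\begin{proof}
Let $\Omega$ be the set of $\phi\in\Bir$ such that $b(\phi)\leq9$ and such that the
traces of some two members of $V_\phi$ on some plane have at least seven points of
transversal intersection. Transversal intersections persist under deformation, so
$\Omega$ is open. It contains $\FR$, where there are four moving points and three
simple base points. It is therefore enough to prove that $\dim\Omega\leq37$.

Let $\phi\in\Omega$. The transversality condition holds for a general plane and two
general members, and only four of the seven points lie outside $F_\phi$. So
$V_\phi|_H$ has three distinct simple base points. Lemma~\ref{lem:plane} gives
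$g(\phi)=0$, and then \eqref{eq:noether} only allows the types $(2,2,2)$ and
$(3,1,1,1)$. Hence the type is $(3,1,1,1)$. The general member of $V_\phi$ thus has a
triple line $\delta$. By Bertini's theorem $\delta$ lies in $F_\phi$, so it does not
depend on the member.

Apply Lemma~\ref{lem:bundle} to $V=V_\phi$. The base locus in $\PP(E)$ is a finite
union of linear subspaces of distinct fibres. So the three simple base points come
from three lines $\Delta_i\neq\delta$ in distinct planes through $\delta$. The
sections vanishing on them form a subsheaf $E''\subset E(3)$ of colength $6$, in
which $E_V$ has colength $3$. The Quot scheme of such subsheaves of $E''$ has
dimension at most $9$, since its tangent space at $E_V$ is
$\mathrm{Hom}(E_V,E''/E_V)\simeq\CC^9$ \cite[Prop.~2.2.7]{HL}. As $E_V$ determines
$V$, the choices of $\delta$, of the $\Delta_i$, of $E_V$ and of $\phi$ give
$\dim\Omega\leq4+9+9+15=37$.
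\end{proof}

\section{The determinantal family $\FD$}

\subsection{Construction of $\FD$}\label{sec:constr}

Denote by $\lambda,z,y$ the coordinates on $\PP_1\times\PP_3\times\PP'_3$, and by
$s,H,H'$ the three hyperplane classes. Consider the subscheme $X$ with equations
\begin{equation}\label{eq:X}
\lambda_0z_1=\lambda_1z_0,\qquad y\cdot N\lambda=0,\qquad y\cdot Mz=0,\qquad
y\cdot(\lambda_0U_0+\lambda_1U_1)z=0,
\end{equation}
where $N,M,U_0,U_1$ are constant matrices. A general complete intersection of
divisors of classes $s+H$, $s+H'$, $H+H'$, $s+H+H'$ has this form in suitable
coordinates, and by Bertini's theorem it is a smooth irreducible threefold. Whenever
$X$ is a smooth irreducible threefold, the coefficient of $s$ in its class is
\[
H^3+4H^2H'+4HH'^2+H'^3.
\]
So $X$ projects birationally onto $\PP_3$ and $\PP'_3$, and the resulting map
$\phi\colon\PP_3\dashrightarrow\PP'_3$ has bidegree $(4,4)$.

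\begin{definition}
The maps obtained from these smooth irreducible threefolds $X$ form the family $\FD$.
\end{definition}

Off the line $\Delta=\{z_0=z_1=0\}$ we may put $\lambda=(z_0,z_1)$. The equations
become $y\cdot G(z)=0$, where $G$ is the $4\times3$ matrix with columns
\[
G_0=N\binom{z_0}{z_1},\qquad G_1=Mz,\qquad G_2=(z_0U_0+z_1U_1)z.
\]
Hence $\phi$ is given by the signed maximal minors of $G$. These quartics have no
common factor, since $\deg\phi=4$.

Call a pair $(\Delta,G)$ \textbf{\textit{admissible}} if $\Delta$ is a line, $G$ is
a $4\times 3$ matrix with columns $G_0,G_1,G_2$ of degrees $1,1,2$, and $G_0$ and
$G_2$ vanish on $\Delta$. Admissible pairs form a vector bundle of rank $8+16+28$
over the Grassmannian of lines, hence an irreducible variety of dimension $56$. Each
of them comes from some equations \eqref{eq:X}. So $\FD$ is the image of a dense
subset of this variety.

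\begin{pro}\label{pro:D1}
The family $\FD$ is irreducible of dimension $46$. Its elements are twisted and have
genus $2$.
\end{pro}

\begin{proof}
By adjunction $K_X=s-H-H'$. The smooth curve cut on $X$ by general $H$ and $H'$
therefore has canonical class $s$, of degree $s\cdot H\cdot H'\cdot X=2$. So
$g(\phi)=2$. On a line missing $F_\phi$ the columns of $G$ generate the syzygies of
the restricted minors, by Hilbert--Burch. So there is no constant syzygy, and $\phi$
is twisted.

Let $(\Delta,G)$ be a general admissible pair, with map $\phi$. Given $\phi$ there
are finitely many choices for $\Delta$, since $\Delta\subset F_\phi$. By
Hilbert--Burch the matrices defining $\phi$ are the homogeneous bases of its
syzygies. As $G_1$ vanishes nowhere, those which are admissible for $\Delta$ are
\[
(c_0G_0,\ \ c_1G_1+cG_0,\ \ c_2G_2+\ell G_0+\ell'G_1),
\]
where $c_i\in\CC^*$, $c\in\CC$, and $\ell,\ell'$ are linear forms with
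$\ell'|_\Delta=0$. They depend on $10$ parameters, so $\dim\FD=56-10$.
\end{proof}

\begin{pro}\label{pro:D2}
The closure of $\FD$ is an irreducible component of $\Bir$.
\end{pro}

\begin{proof}
The twisted maps of genus at least $2$ form an open subset of $\Bir$. For such a map
$\phi$, Lemmas~\ref{lem:plane} and~\ref{lem:line} give $11\leq b(\phi)\leq11$. So
its syzygies have a basis $G=(G_0,G_1,G_2)$ of degrees $1,1,2$, whose minors define
$\phi$. In particular the space of linear syzygies has constant dimension $2$, and
these spaces form a vector bundle over our open set. Hence the subset $\Omega$ where
some linear syzygy is of the form $Mz$ with $\det M\neq0$ is open too. It contains
the general element of $\FD$.

We show that each $\phi\in\Omega$ is defined by an admissible pair. This puts
$\Omega$ in the closure of $\FD$ and proves the proposition. Choose the basis so that
$G_1=Mz$ vanishes nowhere.

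We claim that $G$ has rank $1$ along some curve. Otherwise $G$ has rank $2$ on
$F_\phi$, except at finitely many points where it has rank $1$. Then
$\{(z,y)\in F_\phi\times\PP'_3 : y\cdot G(z)=0\}$ has dimension at most $2$. So for
general $y$ the subscheme $\{y\cdot G(z)=0\}$ of $\PP_3$ misses $F_\phi$. It is
therefore the fibre of $\phi$ over $y$, which is one reduced point. But it is cut out
by two planes and a quadric, and this contradicts B\'ezout's theorem.

Let $\Delta$ be an integral curve along which $G$ has rank $1$. On $\Delta$ we have
$G_0=cG_1$ and $G_2=\ell G_1$, with $c\in\HH^0(\OO_\Delta)=\CC$ and
$\ell\in\HH^0(\OO_\Delta(1))$. The entries of the syzygy $G_0-cG_1$ are linear forms
vanishing on $\Delta$. They are not all proportional, because the $\phi_i$ are
linearly independent. So $\Delta$ is a line, and $\ell$ extends to a linear form on
$\PP_3$. The matrix $(G_0-cG_1,\,G_1,\,G_2-\ell G_1)$ defines $\phi$ and forms an
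admissible pair with $\Delta$.
\end{proof}

\subsection{Trigonal curves of genus $5$}\label{sec:trigonal}

This subsection is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:deter}]
Let $\pi\colon\Gamma\to\PP_1$ be the triple cover and $s$ the class of a fibre.
There is no other pencil of degree at most $3$, since two such pencils would map
$\Gamma$ birationally to a curve of arithmetic genus at most $4$ in
$\PP_1\times\PP_1$. By Clifford's theorem $\hh^0(\OO_\Gamma(2s))=3$. As
$\pi_*\OO_\Gamma$ has degree $-7$, it follows that
\[
\pi_*\OO_\Gamma=\OO\oplus\OO(-3)\oplus\OO(-4).
\]

The Jacobian has dimension $5$ and $L$ is general, so $\hh^1(L(-s))=0$ and
$\hh^1(L(-p-q))=0$ for all $p,q\in\Gamma$. Thus $L$ is very ample, and the bundle
$E=\pi_*L$, of degree $1$, is $\OO(1)\oplus\OO^2$. Let $\sigma$ span
$\HH^0(L(-s))$, and put $z_j=\sigma\lambda_j$ for $j=0,1$. The line
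$\Delta=\{z_0=z_1=0\}$ meets $\Gamma$ in the divisor of $\sigma$, of degree $5$. It
is the only $5$-secant, because the planes through any $5$-secant must cut out the
pencil $|s|$. The curve $\Gamma$ lies in $\PP(E)$, which is the blow-up
$\{\lambda_0z_1=\lambda_1z_0\}$ of $\PP_3$ along $\Delta$. The same holds in $\PP'_3$
for $L'=\omega_\Gamma^2\otimes L^{-1}$, which is also general of degree $8$, and for
$E'=\pi_*L'$.

\smallskip\noindent\emph{The map.}
Duality for $\pi$ gives isomorphisms of $\pi_*\OO_\Gamma$-modules
$E^\vee=\pi_*(\omega_\Gamma(2s)\otimes L^{-1})$ and
$E'^\vee=\pi_*(\omega_\Gamma(2s)\otimes L'^{-1})$. So we have a multiplication
\[
E^\vee\otimes E'^\vee\longrightarrow\pi_*\OO_\Gamma(4s)=\OO(4)\oplus\OO(1)\oplus\OO .
\]
Points of $\PP(E)$ and $\PP(E')$ are lines $[x]$ and $[x']$ in the fibres of $E^\vee$
and $E'^\vee$. Define $X\subset\PP(E)\times_{\PP_1}\PP(E')$ by the condition that
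$xx'$ be a scalar, that is, lie in the summand $\OO(4)$. This amounts to two
equations, of classes $s+H+H'$ and $H+H'$. They lift to
$\PP_1\times\PP_3\times\PP'_3$, because $E$ and $E'$ are sums of line bundles of
non-negative degree. So $X$ has equations of the form \eqref{eq:X}. Let $G$ be the
associated matrix, and $I\subset R$ the ideal of its maximal minors.

\smallskip\noindent\emph{The base scheme.}
Fix $t\in\PP_1$ and let $B$ be the algebra of $\pi^{-1}(t)$, of dimension $3$.
Identify the fibres of $E^\vee$ and $E'^\vee$ at $t$ with $B$, compatibly with the
multiplication. The fibre of $X$ over $[x]$ is given by the kernel of
\[
\mu_x\colon B\to B/\CC,\qquad x'\mapsto xx'.
\]
If $x$ is a unit, $\mu_x$ has rank $2$ and the fibre is $[1/x]$. Otherwise
$xB\cap\CC=0$, and $\mu_x$ has rank $\dim xB\in\{1,2\}$. So the rank is $1$ exactly
when $\CC x$ is a $B$-submodule. This means that the linear form $x$ on the fibre of
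$E$ is the evaluation at a point of $\pi^{-1}(t)$, that is, $[x]\in\Gamma$.

It follows that $G$ has rank $3$ off $\Delta\cup\Gamma$, and that
$I\subset I_\Delta^2\cap I_\Gamma$, where $I_\Delta$ and $I_\Gamma$ are the ideals of
the two curves in $R$. By Hilbert--Burch, $R/I$ is Cohen--Macaulay, hence unmixed,
and its resolution shows that it has degree $11$. The ideal
$I_\Delta^2\cap I_\Gamma$ also has degree $3+8=11$. Therefore
$I=I_\Delta^2\cap I_\Gamma$, and the minors of $G$ span the quartics of the statement.

\smallskip\noindent\emph{Conclusion.}
Since $\mu_x$ is never zero, locally on $\PP(E)$ it has a matrix
$\left(\begin{smallmatrix}1&0&0\\0&u&v\end{smallmatrix}\right)$. The scheme $u=v=0$
is a local complete intersection supported on $\Gamma$. Away from the exceptional
divisor it is defined by $I$, so it is generically reduced, and hence equal to
$\Gamma$. Thus $X$ is the blow-up of $\PP(E)$ along $\Gamma$. It is smooth and
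irreducible, so it defines an element of $\FD$. The definition of $X$ is symmetric in
$L$ and $L'$, which gives the inverse.
\end{proof}

\section{The components of $\Bir$}

\subsection{The family $\FC$}\label{sec:C}

\begin{definition}
Let $p$ be a point, with ideal $I_p=(z_0,z_1,z_2)$ in suitable coordinates. Take
general quadrics $Q_1\in I_p$ and $Q_2\in I_p^2$, a general linear form $f$ and a
general point $p_1$. The family $\FC$ consists of the maps defined by the space $V$
of quartics in
\[
(f,Q_1)^2\cap(Q_1,Q_2)\cap I_p^2\cap I_{p_1}.
\]
\end{definition}

\begin{pro}\label{pro:C}
The family $\FC$ lies in $\Bir$ and is irreducible of dimension $37$. Its elements
satisfy $g=1$ and $b=10$.
\end{pro}

\begin{proof}
A quartic of $(f,Q_1)^2$ can be written $cQ_1^2+\ell fQ_1+qf^2$. It lies in
$(Q_1,Q_2)$ exactly when $q$ does, and we may then take $q\in\CC Q_2$. It then lies
in $I_p^2$ exactly when $\ell(p)=0$. So $V$ is the hyperplane of elements vanishing
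at $p_1$ in
\[
W=\langle fQ_1z_0,\ fQ_1z_1,\ fQ_1z_2,\ f^2Q_2,\ Q_1^2\rangle .
\]
The space $W$ defines the map $(z_0:z_1:z_2:fQ_2/Q_1:Q_1/f)$ to the smooth quadric
$Z_3Z_4=Q_2(Z_0,Z_1,Z_2)$ of $\PP_4$. This map is birational, since $Q_1/f$ has
degree one in $z_3$. The map $\phi$ defined by $V$ is its composite with the
projection from a general point of the quadric. So $\phi$ is birational, and its base
locus consists of the conic $\{f=Q_1=0\}$, the quartic curve $\{Q_1=Q_2=0\}$ and
$p_1$.

A general plane $H$ meets these two curves in $2$ and $4$ points. Let $\mm$ be the
maximal ideal of $H$ at one of them. There $W$ generates the ideal $J=\mm^2$ in the
first case and $J=\mm$ in the second. The surjection $W\to J/\mm J$ has a non-zero
kernel, which is not contained in $V$ because $p_1$ is general. So $V$ generates $J$
too. Hence $b(\phi)=2\cdot3+4=10$ and the type is $(2,2,1,1,1,1)$. By
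\eqref{eq:noether}, $\phi\in\Bir$ and $g(\phi)=1$.

The base locus determines $p_1$, the plane $f=0$ and the pencil
$\langle Q_1,Q_2\rangle$. In this pencil $Q_1$ is the member containing the conic,
and $Q_2$ is one of finitely many cones, with vertex $p$. So the choices of
$p,Q_1,Q_2,f,p_1$ and of $\phi$ give $\dim\FC=3+8+5+3+3+15=37$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The dimensions and genera are given by Propositions~\ref{pro:J}, \ref{pro:R1},
\ref{pro:D1} and~\ref{pro:C}. The closures of $\FJ$, $\FR$ and $\FD$ are irreducible
components by Propositions~\ref{pro:J}, \ref{pro:R2} and~\ref{pro:D2}. They are
distinct because their dimensions differ.

By Lemmas~\ref{lem:sc} and~\ref{lem:plane} we have $b\geq11$ on the closures of
$\FD$ and $\FJ$, and $g=0$ on the closure of $\FR$. On the irreducible family $\FC$
we have $b=10$ and $g=1$. So it lies in a fourth component.\hfill$\square$

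\begin{rem}\label{rem:fifth}
There is a fifth component. Consider Loria's map, recalled in \cite[\S 2]{DH},
\[
\psi=(q_1q_2:q_0q_2:q_0q_1:z_0z_1z_2z_3),
\]
where $q_0,q_1,q_2$ are general in $\langle z_0z_1,z_0z_2,z_1z_2\rangle$. It is
birational: its first three entries give a composite of two quadratic Cremona maps
of the plane, and the last is linear in $z_3$. Its base curves are the three lines
$z_i=z_j=0$, $0\leq i<j\leq2$. At a general point of such a line the $q_k$ have
distinct tangent planes, so $V_\psi$ generates the square of the ideal of the line.
Thus $\psi$ has type $(2,2,2)$, lies in $\Bir$, and has $b(\psi)=9$.

By Lemmas~\ref{lem:sc} and~\ref{lem:plane}, $g$ vanishes on any component through
$\psi$. So such a component contains none of $\FC$, $\FD$, $\FJ$. Nor is it the
closure of $\FR$, because being triple along some line is a closed condition on
$V_\phi$, and $V_\psi$ does not satisfy it.
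\end{rem}

\end{document}
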